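\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\D}{D}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Multiplication by Paths of Arbitrary Length]{Irreducible Morphisms, Preprojective Algebras and Multiplication by Paths of Arbitrary Length}
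\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz and Kleiner proved that multiplication by arrows in a preprojective algebra has maximal rank on general subspaces, and asked what happens for longer paths. We determine the rank for paths of every length, in every Auslander-Reiten component of every finite dimensional algebra over an algebraically closed field. The image of a homogeneous matrix of paths is always a direct sum of modules from the same component, and the rank on general subspaces is given by a truncated knitting recursion. For the preprojective algebra of a connected quiver, maximal rank holds for all lengths exactly when the quiver has at most two vertices or is one of three Dynkin quivers.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field and let $\Lambda$ be a finite dimensional $k$-algebra. A minimal right almost split morphism ending at a $\Lambda$-module $U$ can be written as a multiplication map
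\begin{equation}\label{T}
T:\bigoplus_{i=1}^l V_i\otimes W_i\to U,
\end{equation}
where the $V_i$ are nonisomorphic indecomposable modules and $W_i$ is spanned by irreducible morphisms $V_i\to U$. Diaz and Kleiner \cite{DK} observed that $T$ remains injective or surjective when the $W_i$ are replaced by arbitrary subspaces. They deduced that the same is true when the $V_i$ are replaced by general subspaces. These are their \emph{right omnipresent} and \emph{left general} maximal rank properties. Through the grading of \cite{K} they obtained an analog, for multiplication by arrows in a preprojective algebra, of the theorem of Hochster and Laksov \cite{HL} on multiplication by linear forms. They left open what happens for paths of a fixed length greater than one.

In this paper we answer that question for all $\Lambda$. Compositions of irreducible morphisms have been studied mainly with regard to whether they vanish and how deep they lie in the radical; see \cite{BS,IT,CLT,CC}. Here we compute their ranks. We choose irreducible morphisms that satisfy the mesh relations, as in \cite{R,BG,CLT}, and let $W_i$ in (\ref{T}) be the span of the compositions of $e$ of them. Both maximal rank properties can fail for $e=2$, but each is the case $e=1$ of a theorem valid for all $e$.

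The first of these is Theorem \ref{image}: a homogeneous matrix of paths factors, inside the mesh category, as a surjection followed by an injection. So its image is a direct sum of modules from the same Auslander-Reiten component, and its rank is the least dimension of an object of the mesh category through which it factors. Terms of higher order cannot lower this rank. Bautista and Smal\o\ \cite{BS} and Igusa and Todorov \cite{IT} proved that the composition along a sectional path is nonzero; we find that its rank is the least dimension of a module on the path.

The second is Theorem \ref{knit}. The codimension of the image of general subspaces is computed by the usual knitting recursion for dimensions, with each negative value replaced by zero when it appears. It follows that the rank on general subspaces always equals the upper bound imposed by the subspaces of the $W_i$ (Corollary \ref{minmax}). For preprojective algebras we use the recursion to list the quivers for which maximal rank holds for all lengths (Theorem \ref{class}). Our methods do not settle the corresponding question for polynomial rings, which is part of Fr\"oberg's conjecture \cite{F}; see \cite{BDL} for recent work on it.

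Both theorems come from factoring a matrix of irreducible morphisms through its image and reading the result modulo the square of the radical. We do this in Section 2, and conclude that the irreducible morphisms between any two finite families of indecomposable modules are in general position as linear maps. Section 3 uses almost split sequences to pass to paths of any length. Section 4 contains the applications to preprojective algebras and some examples.

All modules are finite dimensional left modules, $\dim$ means $\dim_k$, and $\D=\Hom_k(\ ,k)$. We write $\rad$ for the radical of $\module\Lambda$, $\tau$ for the Auslander-Reiten translation, and $[x]_+=\max(x,0)$. Standard facts on almost split sequences are taken from \cite{ARS}.

\section{The General Position Theorem}

Let $Q$ be a finite quiver whose vertex set is a disjoint union $I\cup J$ and whose arrows all go from $I$ to $J$.

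\begin{definition}
An irreducible diagram of shape $Q$ consists of pairwise nonisomorphic indecomposable modules $X_i$, $i\in I$, pairwise nonisomorphic indecomposable modules $Y_j$, $j\in J$, and a morphism $f_\gamma\in\rad(X_i,Y_j)$ for each arrow $\gamma:i\to j$. We require that for fixed $i$ and $j$ the $f_\gamma$ be linearly independent modulo $\rad^2(X_i,Y_j)$.
\end{definition}

Some $X_i$ may be isomorphic to some $Y_j$. Fix an irreducible diagram, and let $G$ be the representation of $Q$ obtained by forgetting the action of $\Lambda$.

\begin{theorem}\label{rigid}
We have $\Ext^1_Q(G,G)=0$. Equivalently, the orbit of $G$ is open and dense in the space of representations of $Q$ with its dimension vector.
\end{theorem}

We need two lemmas. Recall that in a Krull-Schmidt category Gaussian elimination writes any morphism as the direct sum of an isomorphism and a radical morphism.

\begin{lemma}\label{split}
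For every morphism $\phi:A\to B$ in $\module\Lambda$ there are a split monomorphism $u:A'\to A$ and a split epimorphism $v:B\to B'$ such that $v\phi u\in\rad^2(A',B')$ and
\[\rank\phi\ge(\dim A-\dim A')+(\dim B-\dim B').\]
\end{lemma}
\begin{proof}
Write $A\to\Img\phi$ as the direct sum of an isomorphism $A''\to C_1$ and a radical morphism $A'\to C'$. Write the inclusion $C'\to B$ as the direct sum of an isomorphism $C_2\to B''$ and a radical morphism $C_3\to B'$. The component $A'\to B'$ of $\phi$ is a composition of two radical morphisms $A'\to C_3\to B'$, and $\Img\phi\cong A''\oplus B''\oplus C_3$.
\end{proof}

For representations $M$ and $L$ of $Q$ put
\[\theta(M,L)=\sum_\gamma M_\gamma\otimes L_\gamma:\ \bigoplus_{i\in I}M_i\otimes L_i\to\bigoplus_{j\in J}M_j\otimes L_j.\]
Let $L'$ be a subrepresentation of $L$ and choose complements $L_i=L'_i\oplus L''_i$. Then $\theta(M,L)$ sends $\bigoplus M_i\otimes L_i'$ into $\bigoplus M_j\otimes L_j'$, so it factors through
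\begin{equation}\label{cut}
\bigoplus_{i\in I}(M_i\otimes L''_i)\oplus\bigoplus_{j\in J}(M_j\otimes L'_j).
\end{equation}
Denote the dimension of this space by $c(M,L')$. It is linear in the dimension vector of $M$, and $\rank\theta(M,L)\le c(M,L')$. For $M=G$ all these maps are $\Lambda$-linear.

\begin{lemma}\label{linear}
Let $L$ be a representation of $Q$, and let $\eta\in\rad^2$ have the same source and target as $\theta(G,L)$. Then $L$ has a subrepresentation $L'$ with
\[\rank(\theta(G,L)+\eta)\ge c(G,L').\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{split} to the radical morphism $\phi=\theta(G,L)+\eta$. We may write $A'=\bigoplus X_i\otimes K_i$ and $B'=\bigoplus Y_j\otimes K_j$. Modulo the radical, $u=\bigoplus1\otimes u_i$ with $u_i:K_i\to L_i$ injective, and $v=\bigoplus1\otimes v_j$ with $v_j:L_j\to K_j$ surjective. Hence for all $i$ and $j$
\[\sum_{\gamma:i\to j}f_\gamma\otimes v_jL_\gamma u_i\in\rad^2.\]
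Linear independence of the $f_\gamma$ gives $v_jL_\gamma u_i=0$ for each arrow. So the spaces $L'_i=\Img u_i$ and $L'_j=\Ker v_j$ form a subrepresentation, and the lower bound in Lemma \ref{split} is $c(G,L')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For $j\in J$ let $K_j$ and $C_j$ be the kernel and cokernel of $\bigoplus_{\gamma:i\to j}G_i\to G_j$. Define $L$ by $L_i=\D G_i$ and $L_j=\D K_j$, with $L_\gamma$ dual to the projection $K_j\to G_i$ belonging to $\gamma$. For any representation $M$ we have $M_i\otimes L_i=\Hom_k(G_i,M_i)$, and $\Ker\theta(M,L)$ consists of the families of maps $G_i\to M_i$, $i\in I$, that extend to a morphism $G\to M$. The extensions of such a family form an affine space over $\bigoplus\Hom_k(C_j,M_j)$. Therefore
\begin{equation}\label{hom}
\dim\Hom_Q(G,M)=\ell(M)-\rank\theta(M,L),
\end{equation}
where $\ell(M)$ is linear in the dimension vector of $M$.

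Let $0\to G\to E\to G\to0$ be an exact sequence of representations, and take $L'$ from Lemma \ref{linear} with $\eta=0$. Then
\[\rank\theta(E,L)\le c(E,L')=2c(G,L')\le2\rank\theta(G,L).\]
By (\ref{hom}), $\dim\Hom_Q(G,E)\ge2\dim\End_Q(G)$. Thus $\Hom_Q(G,E)\to\End_Q(G)$ is surjective and the sequence splits. The two assertions of the theorem are equivalent because the orbit of $G$ has codimension $\dim\Ext^1_Q(G,G)$.
\end{proof}

The quadratic inequality of \cite[Proposition 3.1(c)]{DK} is contained in the following one.

\begin{corollary}
If $\mathfrak a$ is the common annihilator of the $X_i$ and $Y_j$, then
\[\sum_i(\dim X_i)^2+\sum_j(\dim Y_j)^2-\sum_{\gamma:i\to j}\dim X_i\dim Y_j\ \ge\ \dim\Lambda/\mathfrak a.\]
\end{corollary}
\begin{proof}
The left side is the Euler form of $G$ with itself, which equals $\dim\End_Q(G)$ by Theorem \ref{rigid}. The algebra $\Lambda/\mathfrak a$ embeds in $\End_Q(G)$.
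\end{proof}

\section{Almost Split Sequences and Paths of Arbitrary Length}

Fix a component $\cC$ of the Auslander-Reiten quiver of $\Lambda$, with one module for each vertex. Put $a(Y,Z)=\dim\rad(Y,Z)/\rad^2(Y,Z)$. If $Z$ is projective, set $\tau Z=0$ and let $p(Z)$ be the dimension of the top of $Z$; otherwise set $p(Z)=0$. Every function on $\cC$ is given the value $0$ at the zero module. Then
\[\dim Z=p(Z)+\sum_Ya(Y,Z)\dim Y-\dim\tau Z.\]

\begin{definition}\label{system}
A mesh system is a family of complements $W_n(Y,Z)$ to $\rad^2(Y,Z)$ in $\rad(Y,Z)$, for $n\in\mathbb Z$ and $Y,Z\in\cC$, such that for all $n$ and $Z$ there is an exact sequence
\begin{equation}\label{mesh}
0\to\tau Z\xrightarrow{f}E_n(Z)=\bigoplus_YY\otimes W_n(Y,Z)\xrightarrow{g}Z
\end{equation}
in which $g$ is evaluation and the components of $f$ lie in the spaces $W_{n-1}(\tau Z,Y)$.
\end{definition}

The map $g$ is minimal right almost split, and the components of $f$ form bases of the $W_{n-1}(\tau Z,Y)$. Mesh systems always exist. Choose $W_0$ arbitrarily. Given $W_{n-1}$ and a nonprojective $Z$, bases of the $W_{n-1}(\tau Z,Y)$ define a minimal left almost split morphism; let the components of its cokernel span the $W_n(Y,Z)$. For projective $Z$ choose $W_n(Y,Z)$ arbitrarily. The dual construction gives $W_n$ for $n<0$. This is a version of the well-behaved functors of \cite{R,BG,CLT}.

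Fix a mesh system. For $m<n$ let $W_{m,n}(X,Z)\subset\Hom_\Lambda(X,Z)$ be the span of the compositions $w_n\cdots w_{m+1}$, where each $w_s$ lies in one of the spaces $W_s(Y,Y')$. Put $W_{n,n}(X,X)=k$, and $W_{m,n}(X,Z)=0$ in all remaining cases.

Let $\cH$ be the additive category whose objects are finite direct sums of pairs $(X,n)$, with $\cH((X,m),(Z,n))=W_{m,n}(X,Z)$. We call $n$ the \emph{level} of $(X,n)$, and we call the morphisms of $\cH$ \emph{homogeneous}. The category $\cH$ is Krull-Schmidt. Its morphisms within one level are scalar matrices, and its radical consists of the morphisms that strictly raise the level. Dimension, rank, injectivity and surjectivity always refer to the underlying modules. The maps in (\ref{mesh}) are homogeneous when the three terms are placed in levels $n-2$, $n-1$ and $n$.

A module homomorphism between objects of $\cH$ has \emph{order at least $s$} if each of its components from a level $m$ to a level $n$ lies in $\rad^{n-m+s}$, where $\rad^t=\Hom_\Lambda$ for $t\le0$. These lower bounds add under composition, and homogeneous morphisms have order at least $0$.

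\begin{theorem}\label{image}
Let $\theta:A\to B$ be a morphism in $\cH$.
\begin{itemize}
\item[(a)] There is a factorization $A\xrightarrow{\alpha}C\xrightarrow{\beta}B$ of $\theta$ in $\cH$ with $\alpha$ surjective and $\beta$ injective. In particular, $\Img\theta$ is a direct sum of modules in $\cC$, and $\rank\theta$ is the least dimension of an object through which $\theta$ factors in $\cH$.
\item[(b)] If $\eta:A\to B$ has order at least $1$, then $\rank(\theta+\eta)\ge\rank\theta$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose all levels of $A$ and $B$ lie between $n_0$ and $n$. We use induction on $n-n_0$, lowering the top level by means of almost split sequences as in the ladders of \cite{IT}.

First write $\theta=1_D\oplus\theta'$ in $\cH$ with $\theta'$ radical, and write $\eta=(\eta_{ij})$ accordingly. A high power of $\eta_{11}$ lies in $\rad(D,D)$, so $\eta_{11}$ is nilpotent. Then
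\[\rank(\theta+\eta)=\dim D+\rank(\theta'+\eta'),\qquad\eta'=\eta_{22}-\eta_{21}(1+\eta_{11})^{-1}\eta_{12},\]
and $\eta'$ has order at least $1$. So we may assume that $\theta$ is radical. Then $\theta$ vanishes on the summands of $A$ of level $n$ and has zero components in the summands of $B$ of level $n_0$. We discard these summands, which cannot increase $\rank(\theta+\eta)$. If $n=n_0$, nothing remains.

If $n-n_0=1$, then $\eta\in\rad^2$ and $\theta=\theta(G,L)$ for an irreducible diagram formed by bases of spaces $W_n(X,Y)$. Lemma \ref{linear} gives $\rank(\theta+\eta)\ge c(G,L')\ge\rank\theta$, which is (b). With $\eta=0$ it shows that $\theta$ factors in $\cH$ through an object (\ref{cut}) of dimension $\rank\theta$, which is (a).

Let $n-n_0\ge2$. Write $B=B_n\oplus B'$, where $B_n=\bigoplus Z\otimes L_Z$ is the part of level $n$. Put $E=\bigoplus E_n(Z)\otimes L_Z$ in level $n-1$ and $K=\bigoplus\tau Z\otimes L_Z$ in level $n-2$. The sequences (\ref{mesh}) and the identity of $B'$ give an exact sequence of homogeneous morphisms
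\[0\to K\xrightarrow{f}E\oplus B'\xrightarrow{g}B.\]
By the definition of $W_{m,n}$ we have $\theta=g\tilde\theta$ with $\tilde\theta$ homogeneous. Since $\rad^{s+1}(X,Z)=g\rad^s(X,E_n(Z))$ for $s\ge0$, we also have $\eta=g\tilde\eta$ with $\tilde\eta$ of order at least $1$. Define
\[\theta_1=(\tilde\theta,f),\quad\eta_1=(\tilde\eta,0):\ A\oplus K\to E\oplus B'.\]
Then $\rank\theta_1=\rank\theta+\dim K$ and $\rank(\theta_1+\eta_1)=\rank(\theta+\eta)+\dim K$. The induction hypothesis applies to $\theta_1$, and (b) follows.

For (a), let $A\oplus K\xrightarrow{\alpha_1}C_1\xrightarrow{\beta_1}E\oplus B'$ be the factorization of $\theta_1$ given by induction. Put $u=\alpha_1|_K$. Then $\beta_1u=f$ and $\Ker(g\beta_1)=u(K)$. Decompose $K=K'\oplus K''$ and $C_1=K'\oplus C_2$ in $\cH$ so that $u=1\oplus u''$ with $u''$ radical. We have $K''=\bigoplus\tau Z\otimes L''_Z$ for subspaces $L''_Z\subset L_Z$, where $Z$ runs through nonprojective modules. These subspaces define summands $E''$ of $E$ and $B''$ of $B_n$, and an exact sequence
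\[0\to K''\xrightarrow{f''}E''\xrightarrow{g''}B''\to0.\]
Since $u''$ raises the level, $u''=wf''$ for a homogeneous $w:E''\to C_2$.

Let $\iota:E''\to E\oplus B'$ be the inclusion. The map $\beta_1w-\iota$ vanishes on $\Img f''$, so it factors through $g''$ and lies in $\rad$. It is also a homogeneous morphism from level $n-1$ to levels at most $n-1$, hence a scalar matrix. Therefore $\beta_1w=\iota$. Thus $w$ is a split monomorphism in $\cH$, and we may write $C_1=K'\oplus E''\oplus C_3$.

Set $C=B''\oplus C_3$. The homogeneous map $c:C_1\to C$ given on the three summands by $0$, $g''$ and $1$ is surjective with kernel $u(K)$. Let $\beta:C\to B$ be the inclusion on $B''$ and $g\beta_1$ on $C_3$. Then $\beta c=g\beta_1$, so $\beta$ is injective. The map $\alpha=c\alpha_1|_A$ is surjective, and $\beta\alpha=\theta$.
\end{proof}

We record a known consequence, compare \cite{IT,CLT}, in the form in which we need it.

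\begin{corollary}\label{relations}
For $m<n$ the sequence
\[0\to W_{m,n-2}(X,\tau Z)\to\bigoplus_YW_{m,n-1}(X,Y)\otimes W_n(Y,Z)\to W_{m,n}(X,Z)\to0\]
is exact. Hence the relations $gf=0$ of (\ref{mesh}) are defining relations for $\cH$.
\end{corollary}
\begin{proof}
Only exactness in the middle, for nonprojective $Z$, needs proof. Let $w:(X,m)\to E_n(Z)$ be homogeneous with $gw=0$. The image of $(w,f)$ is $\Img f$. So in the factorization $(w,f)=\beta(\alpha',\alpha'')$ of Theorem \ref{image}(a) the map $\alpha''$ is bijective, and hence is a scalar. Then $w=f(\alpha'')^{-1}\alpha'$. The last assertion follows by induction on $n-m$.
\end{proof}

\begin{corollary}
Let $X_0\to X_1\to\dots\to X_e$ be any sectional path of irreducible morphisms between indecomposable modules. Its composition has rank $\min_i\dim X_i$.
\end{corollary}
\begin{proof}
The rank is clearly at most this minimum. Let $w_i\in W_i(X_{i-1},X_i)$ be congruent to the $i$-th morphism modulo $\rad^2$. The composition is $\theta+\eta$, where $\theta=w_e\cdots w_1$ and $\eta$ has order at least $1$. Choose linear forms $\lambda_i$ on $W_i(X_{i-1},X_i)$ with $\lambda_i(w_i)=1$. Since $\tau X_{i+1}\not\cong X_{i-1}$, Corollary \ref{relations} shows that they define a functor on $\cH$ with value $k$ at each $(X_i,i)$ and value $0$ at all other indecomposable objects. This functor does not annihilate $\theta$. So any object through which $\theta$ factors in $\cH$ has some $(X_i,i)$ as a summand, and Theorem \ref{image} gives the lower bound.
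\end{proof}

We now turn to general subspaces. Let nonnegative integers $r_m(X)$ be given for $m\ge0$ and $X\in\cC$, and choose $r_m(X)$ vectors in each $(X,m)$. Let $N_n(Z)\subset Z$ be the span of the images of the chosen vectors under all homogeneous morphisms to $(Z,n)$. It depends on only finitely many of the vectors. Define $h_n(Z)=\dim Z$ for $n<0$, and for $n\ge0$
\begin{equation}\label{h}
h_n(Z)=\Big[\,p(Z)+\sum_Ya(Y,Z)h_{n-1}(Y)-h_{n-2}(\tau Z)-r_n(Z)\Big]_+.
\end{equation}

\begin{theorem}\label{knit}
Let $U\in\cC$ and $e\ge0$. For a general choice of the vectors,
\[\dim U/N_e(U)=h_e(U).\]
\end{theorem}

The proof follows the idea, familiar from \cite{BGP,Kac}, that reflection functors carry general representations to general representations. Theorem \ref{rigid} supplies the starting point.

\begin{proof}
Put $S_e=\{U\}$, and for $n\le e$ let $S_{n-1}$ be the finite set of immediate predecessors of the modules in $S_n$. If $Z\in S_n$ is not projective, then $\tau Z\in S_{n-2}$ and all immediate successors of $\tau Z$ lie in $S_{n-1}$. Let $Q_n$ be the quiver on the disjoint union of $S_{n-1}$ and $S_n$ whose arrows are bases of the spaces $W_n(Y,Z)$, $Y\in S_{n-1}$, $Z\in S_n$. Let $\Rep_n$ be its space of representations with dimension vector $(h_{n-1},h_n)$. Put $M_n(Z)=Z/N_n(Z)$. The spaces $M_{n-1}(Y)$ and $M_n(Z)$ form a representation $M^n$ of $Q_n$.

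Let $P$ be the affine space of choices of vectors in the $(X,m)$ with $0\le m\le e$ and $X\in S_m$. Let $P_n\subset P$ be the set where $\dim M_m(Z)=h_m(Z)$ for all $m\le n$ and $Z\in S_m$. We prove the following for $-1\le n\le e$.

\smallskip
$(*_n)$ \emph{The set $P_n$ is open. If $O\subset\Rep_n$ is nonempty, open and stable under change of bases, then $M^n$ is isomorphic to a member of $O$ at some point of $P_n$.}
\smallskip

The theorem follows from $(*_e)$. For $n=-1$ we have $P_{-1}=P$, and $M^{-1}$ comes from an irreducible diagram. So $(*_{-1})$ holds by Theorem \ref{rigid}.

Assume $(*_{n-1})$. For $Z\in S_n$ put
\[\bar E(Z)=k^{p(Z)}\oplus\bigoplus_Yk^{h_{n-1}(Y)}\otimes W_n(Y,Z),\]
and let $R=\Rep_{n-1}\times\prod_{Z\in S_n}\bar E(Z)^{r_n(Z)}$. A point of $R$ determines linear maps
\[\phi_Z:k^{h_{n-2}(\tau Z)}\oplus k^{r_n(Z)}\to\bar E(Z).\]
On the first summand $\phi_Z$ is the map $f$ of (\ref{mesh}), evaluated in the given representation. On the second it is given by the $r_n(Z)$ vectors. The cokernel of $\phi_Z$ has dimension at least $h_n(Z)$, with equality exactly when $\phi_Z$ has maximal rank. The cokernels and the spaces $k^{h_{n-1}(Y)}$ form a representation of $Q_n$.

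At a point of $P_{n-1}$ choose bases for $M^{n-1}$. By (\ref{mesh}), the quotient of $Z$ by $\sum_YW_n(Y,Z)N_{n-1}(Y)$ is the cokernel of the first component of $\phi_Z$; for projective $Z$ we identify $k^{p(Z)}$ with a complement to $\Img g$. So $M^n$ is the representation attached to a point of $R$ lying over $M^{n-1}$. Varying the vectors of level $n$ produces the representations attached to all such points. In particular $\dim M_n(Z)\ge h_n(Z)$ on $P_{n-1}$, and $P_n$ is open by semicontinuity.

Given $O$, let $\Omega\subset R$ be the open set where all $\phi_Z$ have maximal rank and the resulting representation is isomorphic to a member of $O$. We claim that $\Omega$ is not empty. General linear maps $\pi_Z:\bar E(Z)\to k^{h_n(Z)}$ are surjective, and their restrictions to the summands indexed by $Y$ define a point of $O$. By (\ref{h}), each $\Ker\pi_Z$ is the image of a map $\phi_Z$ of maximal rank. Every family $(\phi_Z)$ comes from a point of $R$, because the components of $f$ form a basis of the arrows starting at $\tau Z$, and distinct nonprojective modules have distinct translates. This proves the claim.

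The image of $\Omega$ in $\Rep_{n-1}$ is nonempty, open and stable under change of bases. By $(*_{n-1})$ we can choose the vectors of levels less than $n$ so that $M^{n-1}$ lies in this image. We then choose those of level $n$ so as to obtain a point of $\Omega$. This proves $(*_n)$.
\end{proof}

\begin{rmk}\label{idem}
Let $\varepsilon\in\Lambda$ be an idempotent. Multiplication by $\varepsilon$ is exact, and $\varepsilon G$ is a direct summand of the representation $G$ in Theorem \ref{rigid}. So the same proof applies to general vectors in the spaces $\varepsilon X$, if every module, and every top of a projective, is replaced by its $\varepsilon$-part.
\end{rmk}

Fix $U\in\cC$ and $e\ge1$. From now on $T$ denotes the evaluation map (\ref{T}) in which $V_1,\dots,V_l$ are the modules of $S_0$ and $W_i=W_{0,e}(V_i,U)$. We call it \emph{multiplication by paths of length $e$}.

\begin{corollary}\label{minmax}
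Let $V_i'\subset V_i$ be general subspaces of dimensions $r_i$. Compute (\ref{h}) with $r_0(V_i)=r_i$ and all other $r_n(X)$ zero. Then the rank of $T$ on $\bigoplus V'_i\otimes W_i$ is
\[\dim U-h_e(U)=\min_{W_i'\subset W_i}\Big(\dim T\big(\textstyle\bigoplus_iV_i\otimes W'_i\big)+\sum_ir_i\dim W_i/W_i'\Big).\]
\end{corollary}
\begin{proof}
By Theorem \ref{knit} the rank is $\rho=\dim U-h_e(U)$, and it is clearly at most the minimum. For the converse we use the following description of noncommutative rank \cite{FR,IQS}. If $\mathcal X\subset\Hom_k(F,U)$ is a linear space and $\rho_m$ is the largest rank in $\mathcal X\otimes M_m(k)$, then
\[\lim_{m\to\infty}\rho_m/m=\min_{F'\subset F}(\dim\mathcal XF'+\dim F/F').\]
Take $F=\bigoplus k^{r_i}\otimes W_i$, and let $\mathcal X$ consist of the maps $T\circ\bigoplus(\psi_i\otimes1)$ with $\psi_i\in\Hom_k(k^{r_i},V_i)$. Then $\mathcal X\otimes M_m(k)$ is the analogous space for the algebra $M_m(\Lambda)$ and the numbers $mr_i$. All terms of (\ref{h}) are multiplied by $m$, so $\rho_m=m\rho$. Choose $F'$ attaining the minimum, and let $W'_i$ be the smallest subspaces with $F'\subset\bigoplus k^{r_i}\otimes W'_i$. Then $\mathcal XF'=T(\bigoplus V_i\otimes W'_i)$ and $\dim F/F'\ge\sum r_i\dim W_i/W'_i$.
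\end{proof}

For $e=1$ this is the left general maximal rank property of \cite[Proposition 3.1(b)]{DK}. The minimum formula is false for arbitrary bilinear maps: for the exterior product $k^3\otimes k^3\to\bigwedge^2k^3$ and $r_1=1$, the rank is $2$ and the minimum is $3$.

\section{Preprojective Algebras and Examples}

Let $\Gamma$ be a finite connected quiver without oriented cycles, and let $\Pi$ be its preprojective algebra. Give degree $0$ to the arrows of $\Gamma$ and degree $1$ to the opposite arrows, and let $V^t_d\subset\Pi$ be the span of the paths of degree $d$ starting at $t$. We use the following results of \cite{K}, as stated in \cite[Theorem 3.2]{DK}. The $k\Gamma$-modules $P_t=V_0^t$ are the indecomposable projectives, and $V^t_d\cong\tau^{-d}P_t$. Up to nonzero scalars, the right multiplications by arrows are the components of the minimal almost split morphisms and almost split sequences among the nonzero $V_d^t$.

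Thus the spans of these multiplications form a mesh system, independent of $n$, for the preprojective component of $k\Gamma$. The space $W_{0,e}$ is spanned by the right multiplications by paths of length $e$. So Corollary \ref{minmax} gives the rank that Diaz and Kleiner asked about.

If every vertex of $\Gamma$ is a sink or a source, we arrange the component in \emph{columns}. Column $2d$ consists of the nonzero $V_d^t$ with $t$ a sink, and column $2d+1$ of those with $t$ a source. Let $c_{tu}$ be the number of arrows of $\Gamma$ joining $t$ and $u$. There are $c_{tu}$ arrows from the module indexed by $u$ in one column to the module indexed by $t$ in the next.

\begin{corollary}\label{ideal}
Suppose every vertex of $\Gamma$ is a sink or a source. Let $\mathfrak r$ be the right ideal of $\Pi$ generated by finitely many general elements, $r(Z)$ of them in each $Z=V_d^t$. Then $h(Z)=\dim Z/(Z\cap\mathfrak r)$ is given, in any prescribed finite set of columns, by
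\[h(Z)=\Big[\,p(Z)+\sum_Ya(Y,Z)h(Y)-h(\tau Z)-r(Z)\Big]_+.\]
\end{corollary}
\begin{proof}
Place the generators from column $n$ in level $n$ and apply Theorem \ref{knit}.
\end{proof}

To decide when the rank in Corollary \ref{minmax} is maximal, put
\[\chi_n(Z)=\dim Z-\sum_ir_i\dim W_{0,n}(V_i,Z).\]
Then $\chi_n=h_n$ for $n\le0$. By Corollary \ref{relations}, for $n\ge1$ the function $\chi_n$ satisfies (\ref{h}) without the truncation. The restriction of $T$ to the general subspaces has a cokernel of dimension $h_e(U)$ and a kernel of dimension $h_e(U)-\chi_e(U)$. Choosing the $r_i$ amounts to choosing values $h_0(V_i)$ between $0$ and $\dim V_i$.

\begin{lemma}\label{test}
$\mathrm{(a)}$ If $\chi_n\ge0$ on $S_n$ for $0<n<e$, the restriction has maximal rank.

$\mathrm{(b)}$ Suppose $\chi_n\ge0$ on $S_n$ for $0<n<e-1$, $\chi_{e-1}$ takes a negative value on $S_{e-1}$, and $h_e(U)>0$. Then the restriction is neither injective nor surjective.
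\end{lemma}
\begin{proof}
The functions $h$ and $\chi$ agree until $\chi$ first becomes negative. In (a) this gives $h_e(U)=[\chi_e(U)]_+$. In (b) it gives $h_e(U)-\chi_e(U)=\sum_Ya(Y,U)[-\chi_{e-1}(Y)]_+>0$.
\end{proof}

\begin{theorem}\label{class}
Multiplication by paths of length $e$ into $V^t_d$ has the left general maximal rank property for all $t$, $d$ and $e$ if and only if $\Gamma$ has at most two vertices or is one of
\[\bullet\to\bullet\leftarrow\bullet,\qquad\bullet\leftarrow\bullet\to\bullet,\qquad D_4\text{ with three sinks}.\]
For every other $\Gamma$ the property fails for some $t$ and $d$ with $e=2$ or $e=3$.
\end{theorem}
\begin{proof}
Suppose $\Gamma$ is on the list and has an arrow. Let the subspaces lie in column $m$, and compute $h_n$ and $\chi_n$ on column $m+n$. By Lemma \ref{test}(a) it suffices to show that $h$ vanishes on all columns after the first one where $\chi$ takes a negative value. This is clear if $\chi$ is constant on that column, since $h$ then vanishes there and no later module is projective. The quivers with two vertices are thereby settled. For the other three the dimensions in successive columns are
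\begin{gather*}
(1),(2,2),(3),(1,1);\qquad(1,1),(3),(2,2),(1);\\
(1,1,1),(4),(3,3,3),(5),(2,2,2),(1).
\end{gather*}
If $m=0$, the $V_i$ are simple projectives, and $\chi_n(Z)\ge\dim Z-\sum_t\dim\Hom(P_t,Z)=0$. If column $m$ has one module, $\chi$ is constant on each later column by symmetry. There is nothing to prove if the first negative value occurs in the last column.

The only remaining case is $D_4$ with $m=2$ and the first negative value in column $4$. Let $h_0=(x_1,x_2,x_3)$, with $x_i\le3$. Then $\chi_1=s=x_1+x_2+x_3-4\ge0$ and $\chi_2=(s-x_1,s-x_2,s-x_3)$. Say $s<x_1$. Then
\[h_3=\big[\,[s-x_2]_++[s-x_3]_+-s\,\big]_+=0,\]
because $s-x_2-x_3=x_1-4<0$.

For the quivers not on the list we apply Lemma \ref{test}(b) in four cases.

\emph{Case 1: $\Gamma$ has a path $u\to v\to t$.} There are irreducible monomorphisms $P_t\to P_v\to P_u$, so $P_t$ and $P_v$ are not injective. Take $h_0=0$ and $U=\tau^{-1}P_v$. Both $P_u$ and $\tau^{-1}P_t$ are immediate predecessors of $U$. We have $h_1(P_u)=1$, $\chi_1(\tau^{-1}P_t)<0$ and $h_2(U)\ge1$.

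In the remaining cases every vertex is a sink or a source.

\emph{Case 2: some sink and some source are not adjacent.} There are then a source $v$ and a sink $t$ at distance three, joined by a walk $v,t',v',t$. In column $1$ take $h_0(P_v)=2$ and $h_0=0$ elsewhere. Then $\chi_1(\tau^{-1}P_t)=-1$ and $h_1(\tau^{-1}P_{t'})\ge1$. The module $P_{v'}$ is not injective, since its socle is not simple. For $U=\tau^{-1}P_{v'}$ we get $h_2(U)\ge1$.

\emph{Case 3: every sink is adjacent to every source, and some vertex $v_1$ lies on only one arrow.} Then $\Gamma$ has a center $t$ joined to the other vertices $v_1,\dots,v_q$ by $c_1=1,c_2,\dots,c_q$ arrows. Put $b=\sum c_i$ and $\nu=\sum c_i^2$. Here and below we name the modules in a column by their vertices.

If $t$ is a sink, then $\nu\ge3$, so $\Gamma$ is $D_4$ or is not Dynkin, and no module is missing from columns $0$ to $4$. In column $1$ take $h_0=(2,0,\dots,0)$. Then
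\[\chi_1(t)=1,\qquad\chi_2=(-1,c_2,\dots,c_q),\qquad h_3(t)=\nu-2>0.\]
If $t$ is a source, then $\nu\ge4$ and $\Gamma$ is not Dynkin. We have $\dim P_t=b+1$, and the dimensions in column $2$ are $c_i(b+1)-1$. In that column take $h_0=(b,1,\dots,1)$. With $s=b-2\ge1$ we find
\[\chi_1(t)=s,\qquad\chi_2=(-2,c_2s-1,\dots,c_qs-1),\qquad h_3(t)=(\nu-3)s-1.\]
The last number is positive, since $s=2$ when $\nu=4$.

\emph{Case 4: every sink is adjacent to every source, and every vertex lies on at least two arrows.} Then $\Gamma$ is not Dynkin. Call the sets of sinks and of sources $A$ and $B$, in such an order that $|B|\ge2$, and put $c=\max c_{tu}$. Let $d_m(t)$ be the dimension of the module $t$ in column $m$, and fix $t_0\in A$. Indecomposable preprojective modules are determined by their dimension vectors, so $d_m(t_0)$ tends to infinity. Hence there is a column $m\ge2$, indexed by $B$, with
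\[d_{m+1}(t_0)>d_{m-1}(t_0)>2|A||B|c^3.\]
Choose $v\in B$ minimizing $c_{t_0v}d_m(v)$. Then
\begin{equation}\label{half}
\sum_{u\ne v}c_{t_0u}d_m(u)\ge\tfrac12\big(d_{m+1}(t_0)+d_{m-1}(t_0)\big)>d_{m-1}(t_0).
\end{equation}
Taking $h_0=x$ in column $m$ gives $\chi_1(t)=\sum_uc_{tu}x(u)-d_{m-1}(t)$. By (\ref{half}) there is an $x$ with $0\le x\le d_m$ and $x(v)=0$ for which $\chi_1$ takes a positive value. Choose a minimal such $x$; then $\chi_1\le c$ on $A$. If $\chi_1$ also takes a negative value, we are done with $e=2$, since $h_2(v)>0$.

Otherwise increase $x(v)$ to $1$. Now $c_{tv}\le\chi_1(t)\le2c$ for all $t\in A$, and the first inequality is strict for some $t$. Since $\sum_uc_{t_0u}x(u)\ge d_{m-1}(t_0)$, some $u$ has $x(u)>2|A|c^2$, and so $\chi_2(u)<0$. Put $\nu=\sum_tc_{tv}^2\ge2$ and $\sigma=\sum_tc_{tv}\chi_1(t)\ge\nu+1$. Then $h_2(v)=\sigma-1$, and
\[\sum_{t\in A}c_{tv}h_3(t)\ge\nu(\sigma-1)-\sigma\ge\sigma-2>0.\]
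So $h_3(t)>0$ for some $t$, and maximal rank fails with $e=3$.
\end{proof}

\begin{example}
Let $\Gamma$ have three arrows ending at $t$, starting at $v_1,v_2,v_3$. In Case 3 the target $U$ is the injective envelope of $P_t$, of dimension $4$, and the chosen subspaces are $0$, $P_{v_2}$ and $P_{v_3}$. Multiplication by paths of length $3$ is a map $P_{v_2}\oplus P_{v_3}\to U$ between spaces of dimension $4$. The recursion gives $h_3(U)=1$, so the rank is $3$. In agreement with Theorem \ref{image}, the image is the module $\tau^{-1}P_{v_1}$ of the same component.
\end{example}

\begin{example}
Let $\Gamma$ have two vertices and $c\ge2$ arrows, and let $\varepsilon$ be the trivial path at the sink. Grade $\varepsilon\Pi$ by path length, and factor out the right ideal generated by general homogeneous elements of positive degrees $d_1,\dots,d_r$. By Corollary \ref{ideal} and Remark \ref{idem}, the Hilbert series of the quotient is
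\[\frac{1-z^{d_1}-\dots-z^{d_r}}{1-cz+z^2},\]
cut off at the first coefficient that is not positive. For $c=2$ this agrees with Fr\"oberg's formula for general binary forms \cite{F}.
\end{example}

\end{document}
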